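\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{Que}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Minimal Realization by $q$-Tori and Total Positivity\\ of the Gauss-Lusztig Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
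\maketitle

\begin{abstract}
We realize the Gauss-Lusztig variables of $GL_q^+(N,\R)$ by explicit square-free monomials in the minimal number of $q$-tori, which proves a conjecture of Ip. The resulting polynomial embedding of $GL_q(N)$ uses $\lceil N^2/2\rceil$ tori, and no embedding uses fewer. For $q=e^{\pi\ii b^2}$ with $0<b<1$, we show that every quantum minor is positive and self-adjoint on the common domain of its monomials, and satisfies the transcendental relation of the modular double. For the generalized minors of an arbitrary semisimple group we prove the same self-adjointness in a sharp range of $b$, and a transcendental relation with the Langlands dual group.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims. The first is to write the Gauss-Lusztig variables of the positive quantum group $GL_q^+(N,\R)$ as the simplest possible monomials in the fewest possible $q$-tori. The second is to show that the quantum matrix built from them is totally positive, meaning that all of its minors are positive self-adjoint operators.

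Lusztig \cite{Lu1} parametrized the totally positive part of a split reductive group by products of elementary matrices, ordered along reduced words of the longest Weyl group element $w_0$. Ip \cite{Ip} quantized this parametrization for $GL(N)$. The $N^2$ parameters become variables that commute up to $q^2$, and they can be expressed through Weyl pairs $UV=q^2VU$. For
\begin{equation}
q=e^{\pi\ii b^2},\qquad U=e^{2\pi bx},\qquad V=e^{2\pi bp},\qquad p=\frac1{2\pi\ii}\frac{\partial}{\partial x},
\end{equation}
they act by positive operators. The explicit formulas of \cite{Ip} use $N^2-2$ pairs, while a rank count there shows that $\lfloor N^2/4\rfloor$ pairs suffice for each triangular half. On the basis of examples with $N\le6$, it is conjectured in \cite[Section 6]{Ip} that this minimum is attained with every variable a product of distinct $U$'s and $V$'s. We call such a monomial \emph{square-free}. Our first result proves the conjecture.

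\begin{Thm}[Minimal realization]\label{A}
Let $N\ge2$, and suppose that $q$ is not a root of unity.
\begin{itemize}
\item[(1)] For the standard reduced word, the variables of the triangular half $T^+U^+$ are realized by the square-free monomials \eqref{formula} in $\lfloor N^2/4\rfloor$ $q$-tori. This number is minimal.
\item[(2)] $GL_q(N)$ embeds into the polynomial algebra of $\lceil N^2/2\rceil$ $q$-tori, with all $N^2$ Gauss-Lusztig variables square-free. Every coefficient of every quantum minor is a power of $q$. There is no embedding into fewer tori, even with inverses adjoined.
\item[(3)] For any other choice of reduced words, the Gauss-Lusztig variables embed into $\lceil N^2/2\rceil$ $q$-tori as monomials with non-negative exponents.
\end{itemize}
\end{Thm}

For odd $N$ this corrects the count $\lfloor N^2/2\rfloor$ in \cite[Theorem 1.2]{Ip}. That many tori give an irreducible representation, but not an embedding.

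To state the analytic results, let $\cW\subset L^2(\R^n)$ be the span of the functions $g(x)e^{-\alpha|x|^2+\beta\cdot x}$, where $g$ is a polynomial, $\alpha>0$ and $\beta\in\C^n$. In a \emph{realization}, each variable acts as the exponential of a real affine-linear combination of the $x_j$ and $p_j$. The \emph{natural domain} of a sum of monomials is the intersection of their domains.

\begin{Thm}[Total positivity]\label{B}
Let $0<b<1$. For any reduced words and any realization of the Gauss-Lusztig variables, every quantum minor $z_{I,J}$ has the following properties.
\begin{itemize}
\item[(1)] It is positive and self-adjoint on its natural domain, and $\cW$ is a core for it.
\item[(2)] The power $z_{I,J}^{1/b^2}$ is the form sum of the $\frac1{b^2}$-th powers of its monomials. In particular, it acts on $\cW$ as the corresponding minor of $GL_{\tilde q}(N)$, where $\tilde q=e^{\pi\ii b^{-2}}$.
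\end{itemize}
The same holds for the co-product $\Delta(z_{I,J})$. For $b>1$, part (1) fails already when $N=2$.
\end{Thm}

We deduce Theorem \ref{B} from a statement in arbitrary type. Let $G$ be semisimple with Weyl group $W$, simple roots $\alpha_i$, coroots $H_i$ and $d_i=(\alpha_i,\alpha_i)/2\in\{1,2,3\}$. For a dominant weight $\lambda$, put $k_i=\max_{\mu\in W\lambda}H_i(\mu)$. Any product of upper and lower elementary matrices has generalized minors $z_{\mu,\nu}$, indexed by $\mu,\nu\in W\lambda$, and Langlands dual minors $z^\vee_{\mu,\nu}$. They are defined in Section \ref{sec:minors}.

\begin{Thm}[Arbitrary type]\label{C}
Let $b>0$, and take any realization of a non-zero minor $z_{\mu,\nu}$.
\begin{itemize}
\item[(1)] There is a positive self-adjoint operator $A$, unitarily equivalent to a monomial, such that on $\cW$ the operator $A$ equals $z_{\mu,\nu}$ and $A^{1/b^2}$ equals $z^\vee_{\mu,\nu}$ taken at the parameter $b^{-1}$.
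\item[(2)] If $(2k_i-1)d_ib^2<1$ for all $i$, then $A$ is exactly $z_{\mu,\nu}$ on its natural domain, and $\cW$ is a core for $A$.
\item[(3)] If $(2k_i-1)d_ib^2>1$ for some $i$, then a product of two elementary matrices has a minor of weight $\lambda$ which is not essentially self-adjoint on its natural domain.
\end{itemize}
\end{Thm}

For example, (2) covers all fundamental minors of $E_8$ when $b^2<1/11$.

Let us compare these statements with earlier work. The algebra $GL_q(N)$ is that of Dipper and Donkin \cite{DD}. Its center and the rank of its commutation form were studied in \cite{JZ,JP}, so the point of Theorem \ref{A} is the shape of the monomials. Homomorphisms from quantized coordinate rings to quantum tori go back to Feigin and Berenstein \cite{Be}, see also \cite{BZ}.

On the analytic side, sums of two $q^2$-commuting positive operators are well understood \cite{Sch,Wo,Vo,DSSV}. Essential self-adjointness is asserted in \cite[Corollary 7.4]{Ip} for the entries, the initial minors and the determinant. The argument given there for the entries requires their terms to $q^2$-commute pairwise, which fails in general (Remark \ref{gap}). Conjugation by the quantum dilogarithm is the basic tool of Fock and Goncharov \cite{FG}, see also \cite{GS}. Theorem \ref{C}(1) is in the spirit of their theory, and we do not regard the existence of some self-adjoint extension as new.

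More recently, De Commer, Schrader, Shapiro and Voigt \cite{DSSV} treated the PBW generators in type $A$ as form sums. De Commer, Janssens and Malfait \cite{DJM} use form sums for the simple root operators in the classical types. Ip and Tan \cite{IT} determine the domains of most Chevalley generators in type $A$ by carrying operator sums along a sequence of mutations, and we carry them in the same way. To our knowledge, self-adjointness of arbitrary minors on the natural domain and the sharp range of $b$ are new. The step that reaches all minors is the observation that reducibility to a monomial passes to the faces of a Newton polytope. The mutations of polytopes involved are those of \cite{ACGK}.

Section \ref{sec:gauss} sets up the decomposition, and Section \ref{sec:tori} proves Theorem \ref{A}. In Section \ref{sec:minors} we reduce every generalized minor to a monomial by mutations. In Section \ref{sec:pos} we implement these mutations by unitary operators and prove Theorems \ref{B} and \ref{C}.

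\section{Gauss-Lusztig decomposition of $GL_q(N)$}\label{sec:gauss}

Given a vector space with a skew form, we write $X^w$ for the Weyl ordered monomial with exponent $w$, so that
\begin{equation}
X^wX^{w'}=q^{\la w,w'\ra}X^{w+w'}.
\end{equation}
We also write $\la X^w,X^{w'}\ra=\la w,w'\ra$, and we denote the Weyl ordering of a product by square brackets. The $q$-torus $\C[\T_q]$ is generated by $U^{\pm1}=X^{\pm u}$ and $V^{\pm1}=X^{\pm v}$ with $\la u,v\ra=1$.

\begin{Def}
$GL_q(N)$ is the bi-algebra with generators $z_{ij}$, $1\le i,j\le N$, and co-product $\Delta(z_{ij})=\sum_kz_{ik}\otimes z_{kj}$, in which every $2\times2$ submatrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ satisfies
\begin{gather*}
AB=BA,\qquad CD=DC,\qquad AD-BC=DA-CB,\\
AC=q^2CA,\qquad BD=q^2DB,\qquad BC=q^2CB.
\end{gather*}
For $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$, the quantum minor is
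\[
z_{I,J}=\sum_{\sigma\in S_k}(-1)^\sigma z_{i_1j_{\sigma(1)}}\cdots z_{i_kj_{\sigma(k)}}.
\]
\end{Def}

As in \cite{Ip}, the determinant is not inverted. This algebra is a domain with a PBW basis in the $z_{ij}$ \cite{DD}, so its Gelfand-Kirillov dimension is $N^2$. A product of two $GL_q(N)$ matrices with mutually commuting entries is a $GL_q(N)$ matrix, and its minors obey the classical Cauchy-Binet formula. Indeed, if the $\xi_j$ are Grassmann variables, then so are the $\eta_i=\sum_jz_{ij}\xi_j$, and $\eta_I=\sum_Jz_{I,J}\xi_J$.

\begin{Def}
Let $(j_1,\dots,j_\ell)$ and $(i_1,\dots,i_\ell)$ be reduced words of $w_0\in S_N$, and put $\omega(m,m')=\delta_{m,m'+1}-\delta_{m,m'}$. The \emph{Gauss-Lusztig torus} is generated by $c_1,\dots,c_\ell$, $T_1,\dots,T_N$, $a_1,\dots,a_\ell$ and their inverses. For $k<l$ its pairings are
\begin{equation}\label{rel}
\begin{aligned}
\la a_k,a_l\ra&=\omega(i_k,i_l),&\qquad\la a_k,T_m\ra&=\delta_{m,i_k+1},\\
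\la c_k,c_l\ra&=-\omega(j_k,j_l),&\la T_m,c_k\ra&=\delta_{m,j_k},
\end{aligned}
\end{equation}
where the right column holds for all $k$, and all other pairs commute. With $x_m(t)=1+tE_{m,m+1}$ and $y_m(t)=1+tE_{m+1,m}$, we set
\begin{equation}\label{Z}
Z=y_{j_1}(qc_1)\cdots y_{j_\ell}(qc_\ell)\,\mathrm{diag}(T_1,\dots,T_N)\,x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell).
\end{equation}
\end{Def}

Up to labelling and the factor $q$, the $c_k$ are the variables $b_{m,n}$ of \cite{Ip}. The following is essentially known \cite{Be,Ip}. We include a proof because it will be used later.

\begin{Prop}\label{GL}
$Z$ is a $GL_q(N)$ matrix, and each of its minors is a sum of distinct monomials $X^w$. The induced map from $GL_q(N)$ to the Gauss-Lusztig torus is injective.
\end{Prop}

\begin{proof}
Let $L_m$ and $L_{\bar m}$ be the identity matrix with the block in rows and columns $m,m+1$ replaced by
\begin{equation}\label{blocks}
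\begin{pmatrix}1&U\\0&V\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}U&0\\V&1\end{pmatrix}
\end{equation}
respectively. They are $GL_q(N)$ matrices, since $U$ stands above $V$ in one column and $BC=0$ in every $2\times2$ submatrix. Form the product $L_{\bar j_1}\cdots L_{\bar j_\ell}L_{i_1}\cdots L_{i_\ell}$, with separate Weyl pairs $(U'_k,V'_k)$ for the lower letters and $(U_k,V_k)$ for the upper ones. Moving the diagonal parts to the middle gives \eqref{Z} with
\[
a_k=U_k\prod_{l>k}V_l^{-\omega(i_k,i_l)},\qquad
c_k=[V'_kU_k'^{-1}]\prod_{l<k}U_l'^{\,\omega(j_l,j_k)},\qquad
T_m=\prod_{j_k=m}U'_k\prod_{i_k=m-1}V_k.
\]
These monomials satisfy \eqref{rel} and have linearly independent exponents. Hence they generate a copy of the Gauss-Lusztig torus, and $Z$ is a $GL_q(N)$ matrix.

By Cauchy-Binet, $z_{I,J}$ is a sum over \emph{paths} of subsets $I=K_0,\dots,K_{2\ell}=J$. At each letter the subset either stays fixed or \emph{uses} the letter. Using $m$ replaces the element $m$ by $m+1$, and using $\bar m$ does the opposite. A path contributes a product of commuting $U$'s and $V$'s, hence some $X^w$. It contains $a_k$ or $c_k$ exactly when the corresponding letter is used, so different paths give different monomials.

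For injectivity, order the monomials lexicographically with $a_1>\dots>a_\ell>c_\ell>\dots>c_1>T_1>\dots>T_N$. Fix $k$. A path starting at $I=\{1,\dots,r\}$ cannot use a lower letter. Since the word is reduced, the path that uses each upper letter whenever it can passes through the sets $s_{i_t}\cdots s_{i_1}I$, and for a suitable $r$ it uses the $k$-th letter. Stop it after that letter, at the set $J$. This path gives the leading monomial of $z_{I,J}$, which therefore contains $a_k$, no later $a_l$, and no $c_l$.

Reading the lower word backwards gives the analogous minor for each $c_k$. The leading principal minors are $T_1\cdots T_r$. We have found $N^2$ elements of the image with linearly independent leading exponents, so the image has Gelfand-Kirillov dimension at least $N^2$. A proper quotient of a domain of finite dimension has smaller dimension \cite[Proposition 3.15]{KL}, so the kernel is zero.
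\end{proof}

\section{Embedding into the algebra of quantum tori}\label{sec:tori}

Take both words to be the standard word
\[
w_0=(s_{N-1}\cdots s_1)(s_{N-1}\cdots s_2)\cdots(s_{N-1}).
\]
It agrees with its reverse up to commutations, so \eqref{Z} is the decomposition of \cite{Ip}. For $1\le n\le m\le N-1$, let $a_{m,n}$ and $c_{m,n}$ be the variables at the $n$-th occurrence of $s_m$ from the left. Split the diagonal as $T_m=c_{m,0}\,a_{m-1,0}$, with $c_{N,0}=a_{0,0}=1$. The half $T^+U^+$ then has the generators $a_{m,n}$, $0\le n\le m$, whose non-zero pairings are determined by
\begin{equation}\label{half}
\la a_{m,n},a_{m,n'}\ra=1\quad(n>n'),\qquad\la a_{m,n},a_{m-1,n'}\ra=1\quad(1\le n\le n').
\end{equation}
The $c_{m,n}$ have the opposite pairings, and they commute with the $a_{m,n}$.

\begin{Thm}\label{explicit}
Take Weyl pairs $(U_{m,k},V_{m,k})$ for $1\le m\le N-1$ and $1\le k\le\lceil m/2\rceil$, and put $V_{N,k}=1$. Write $\mathsf U_m(r)=\prod_{1\le k\le r}U_{m,k}$ and $\mathsf V_m(r)=\prod_{1\le k\le r}V_{m,k}$. Then
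\begin{equation}\label{formula}
\begin{aligned}
a_{m,n}\longmapsto\big[\,&\mathsf U_m(\min(n,m+1-n))\;\mathsf V_m(\min(n+1,m-n))\\
&\mathsf V_{m+1}(\min(n,m+2-n))\;\mathsf V_{m-1}(\min(n-1,m+1-n))\,\big]
\end{aligned}
\end{equation}
satisfies \eqref{half}. The number of pairs is $\lfloor N^2/4\rfloor$.
\end{Thm}

\begin{proof}
All indices in \eqref{formula} are in range, and $a_{m,0}\mapsto V_{m,1}$. The factors $\mathsf U_m(r)$ and $\mathsf V_m(r')$ pair to $\min(r,r')$ when $r,r'\ge0$. Hence rows at distance at least two commute. Within a row, for $n>n'$ the pairing is
\[
\min(n'+1,m+1-n)-\min(n',m-n)=1.
\]
The element $a_{m,0}$ commutes with row $m-1$. For $n\ge1$, the pairing of $a_{m,n}$ with $a_{m-1,n'}$ is
\[
\min(n,m+1-n,n',m+1-n')-\min(n-1,m+1-n,n',m-n').
\]
For $n\le n'$ this equals $\min(n,m+1-n')-\min(n-1,m-n')=1$. For $n>n'$ both terms equal $\min(n',m+1-n)$.
\end{proof}

\begin{Ex}
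For $N=4$ we have $a_{m,0}=V_{m1}$ and
\begin{align*}
a_{11}&=U_{11}V_{21},&a_{21}&=qV_{21}U_{21}V_{31},&a_{22}&=U_{21}V_{11}V_{31}V_{32},\\
a_{31}&=qV_{31}U_{31}V_{32},&a_{32}&=qV_{31}U_{31}U_{32}V_{21},&a_{33}&=U_{31}V_{21}.
\end{align*}
\end{Ex}

We need the multiplicative relations among these monomials.

\begin{Lem}\label{kernel}
Consider the exponent vectors $(\alpha_{m,n})$ for which \eqref{formula} sends $\prod a_{m,n}^{\alpha_{m,n}}$ to a scalar. The map $(\alpha_{m,n})\mapsto(\alpha_{m,0})$ is a bijection from these vectors onto the integer sequences with $\alpha_{m,0}=-\alpha_{N-m,0}$ for all $m$.
\end{Lem}

\begin{proof}
The exponent of $U_{m,k}$ is $\sum_{k\le n\le m+1-k}\alpha_{m,n}$. These all vanish if and only if $\alpha_{m,m+1-n}=-\alpha_{m,n}$ for $1\le n\le m$. The exponent of $V_{m,k}$ is the sum of the entries of row $m-1$ over $k\le n\le m+1-k$, of row $m$ over $k-1\le n\le m-k$, and of row $m+1$ over $k+1\le n\le m+2-k$. Given the antisymmetry, it vanishes if and only if
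\begin{equation}\label{wave}
\alpha_{m+1,k}=\alpha_{m,k}+\alpha_{m,k-1}-\alpha_{m-1,k-1}.
\end{equation}
Here the last term is omitted for $k=1$, and $\alpha_{N,k}$ is read as $0$.

Define $g$ by $g(1)=0$ and $g(m+1)-g(m)=\alpha_{m,0}$. Antisymmetry and the equations \eqref{wave} with $m\le N-2$ determine each row from the previous ones, and substitution shows that the solution is
\[
\alpha_{m,n}=g(m+1-n)-g(n)\qquad(n\ge1).
\]
The equations with $m=N-1$ then say that $g(N+1-k)=g(k)$ for $k\le N/2$. This is equivalent to $\alpha_{m,0}=-\alpha_{N-m,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) There are $(N^2+N-2)/2$ generators, and by Lemma \ref{kernel} their relations have rank $\lfloor(N-1)/2\rfloor$. The difference is $2\lfloor N^2/4\rfloor$. So the exponents in \eqref{formula} span the whole symplectic space, and the form \eqref{half} has rank $2\lfloor N^2/4\rfloor$. A realization by non-zero elements of $d$ tori gives, on leading exponents, a linear map to $\Z^{2d}$ which preserves the form. Hence $d\ge\lfloor N^2/4\rfloor$.

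(2) Realize the $c_{m,n}$ by \eqref{formula} in a second set of tori, with $U$ and $V$ interchanged. All $N^2$ variables are now square-free monomials in $2\lfloor N^2/4\rfloor=\lfloor N^2/2\rfloor$ tori. Suppose that a monomial in these variables, containing $T_m$ to the power $\tau_m$, maps to a scalar. By Lemma \ref{kernel} it is determined by $\tau$, and
\[
\tau_{m+1}=-\tau_{N+1-m},\qquad\tau_m=-\tau_{N-m}\qquad(1\le m\le N-1).
\]
It follows that $\tau_{m+2}=\tau_m$. For even $N$ this forces $\tau=0$. For odd $N$ it forces $\tau_m=(-1)^mt$, and we remove this relation by multiplying $T_1$ by the generator $U_0$ of one more torus.

Thus the Gauss-Lusztig torus embeds into $\lceil N^2/2\rceil$ tori. By Proposition \ref{GL} so does $GL_q(N)$, and its minors are sums of distinct Weyl ordered monomials with non-negative exponents. Conversely, $\C[\T_q]^{\otimes d}$ has Gelfand-Kirillov dimension $2d$, so any embedding requires $2d\ge N^2$.

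(3) We first show that the lattice with the form \eqref{rel} does not depend on the words. Commutation moves only relabel the generators. For a braid move, let $w_1,w_2,w_3$ be the exponents at consecutive upper letters $m,m',m$, and replace them by
\[
w_2+w_3-w_1,\qquad w_1,\qquad w_2.
\]
Every other generator pairs equally with $w_1$ and $w_3$, so it pairs correctly with the new triple. If $\epsilon=\omega(m,m')$, the pairings $(12),(23),(13)$ change from $\epsilon,1-\epsilon,-1$ to $1-\epsilon,\epsilon,-1$, as the word $m',m,m'$ requires. Lower letters are treated in the same way.

By (2), the generators can therefore be realized by linearly independent vectors $y\in\Z^{2d}$, where $d=\lceil N^2/2\rceil$. Choose a primitive vector $e$ with $\la y,e\ra>0$ for all of them. As $Sp(2d,\Z)$ is transitive on primitive vectors, we may assume $e=v_1$. Write $y=\xi u_1+\eta v_1+y'$, where $y'$ lies in the remaining tori and $\xi\ge1$. For $\zeta\in\Z^{2d-2}$ and $r\in\Z$, the map
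\[
y\longmapsto\xi u_1+(\eta-\la\zeta,y'\ra+r\xi)\,v_1+y'+\xi\zeta
\]
is symplectic. Taking first the coordinates of $\zeta$ and then $r$ large makes all exponents non-negative.
\end{proof}

\begin{Rem}
Replace $U_0$, if present, by a positive number. The monomials of (2) then give a realization on $L^2(\R^{\lfloor N^2/2\rfloor})$. Their exponents span the phase space, so the imaginary powers of the variables act irreducibly.
\end{Rem}

\section{Generalized minors and mutations}\label{sec:minors}

In this section $q$ is an indeterminate and $q_i=q^{d_i}$. A \emph{polynomial} is a finite sum $\sum c_wX^w$ with $c_w\in\Z[q^{\pm1/6}]$ and $w$ in a real vector space $\Lambda$ with a skew form. Its \emph{Newton polytope} is the convex hull of its support. An \emph{isometry} is a linear automorphism preserving the form.

Let $M$ be the simple $U_q(\mathfrak g)$-module of highest weight $\lambda$, and let $E_i^{(n)},F_i^{(n)}$ be the divided powers. Normalize the extremal vectors $m_\mu$, $\mu\in W\lambda$, by $m_{s_i\mu}=F_i^{(n)}m_\mu$ for $n=H_i(\mu)\ge0$. Then also $m_\mu=E_i^{(n)}m_{s_i\mu}$. Let $m_\mu^*$ be the dual weight functional.

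Choose linear functions $h_i,h'_i$ on the weights such that
\begin{equation}\label{hh}
h_i-h'_i=H_i,\qquad d_jh_j(\alpha_i)=-d_ih'_i(\alpha_j).
\end{equation}
In particular $h_i(\alpha_i)=1$. The \emph{standard} choice is $h_i=-h'_i=H_i/2$. For $\mathfrak{gl}_N$ there is also the \emph{twisted} choice $h_m(\mu)=\mu_m$, $h'_m(\mu)=\mu_{m+1}$.

\begin{Def}
Let $\la u,v\ra=d_i$, and let $\pi_\mu$ be the projection onto the weight space $M_\mu$. The elementary matrices are
\begin{equation}\label{L}
L_i=\sum_{\mu,n}\pi_\mu E_i^{(n)}X^{nu+h'_i(\mu)v},\qquad
L_{\bar i}=\sum_{\mu,n}\pi_\mu F_i^{(n)}X^{h_i(\mu)u+nv}.
\end{equation}
For any word $\bw$ in the letters $i,\bar i$, let $L_\bw$ be the product of these matrices, with a separate pair $(u,v)$ for each letter. These pairs span $\Lambda$. The \emph{generalized minors} are
\[
z_{\mu,\nu}(\bw)=m_\mu^*(L_\bw m_\nu),\qquad\mu,\nu\in W\lambda.
\]
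The \emph{dual minors} $z^\vee_{\mu,\nu}(\bw)$ are defined in the same space $\Lambda$, for the same weights $\lambda,\mu,\nu$, after the replacement
\[
(\alpha_i,\,d_i,\,h_i,\,h'_i,\,u,\,v)\longmapsto(\alpha_i/d_i,\;1/d_i,\;d_ih_i,\;d_ih'_i,\;u/d_i,\;v/d_i).
\]
\end{Def}

The dual data again satisfy \eqref{hh}, and $z^\vee_{\mu,\nu}=z_{\mu,\nu}$ in simply-laced type. For the standard choice, the $z_{\mu,\nu}(\bw)$ are the images of the quantum generalized minors under the homomorphism of \cite{Be,BZ} attached to $\bw$, in a symmetric normalization. For the twisted choice and $M=\Lambda^k\C^N$, the entries of \eqref{L} are the $k\times k$ minors of the matrices \eqref{blocks}. In that case $z_{\mu,\nu}(\bw)$ is a minor $z_{I,J}$, we have $k_i\le1$, and all coefficients are non-negative integers.

\begin{Def}\label{mut}
Fix $i$ and $f\in\Lambda$. Put $n_w=\la f,w\ra/d_i$ and $n^\pm=\max(\pm n,0)$, and let
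\[
B_f^n(w)=\sum_{t=0}^n\qbin{n}{t}_{q_i}X^{w+tf}
\]
with the symmetric $q$-binomial coefficients. We say that $P$ \emph{mutates} to $P'$ along $f$, with type $i$, if there is a polynomial $\sum c_wX^w$ on whose support $n_w\in\Z$ and $|n_w|\le k_i$, such that
\[
P=\sum_wc_wB_f^{n_w^-}(w),\qquad P'=\sum_wc_wB_f^{n_w^+}(w).
\]
A pair $\bP=(P,P^\vee)$ mutates along $f$ if $P$ does, and $P^\vee$ mutates along $f/d_i$ with respect to the dual data.

The pair is \emph{straight} if a chain of mutations takes it to a pair $(X^w,X^w)$, along vectors parallel to the affine hull of the support of $P$.
\end{Def}

The main result of this section is the following.

\begin{Thm}\label{straight}
The minors $z_{\mu,\nu}(\bw)$ and $z^\vee_{\mu,\nu}(\bw)$ have the same Newton polytope. If they are non-zero, they form a straight pair.
\end{Thm}

The proof rests on two lemmas.

\begin{Lem}\label{swap}
Let $\bw'$ be obtained from $\bw$ by replacing two adjacent letters $i\bar j$ by $\bar ji$. There is an isometry $\theta$ such that the pair of minors of $\bw$ equals $\theta^{-1}$ of the pair for $\bw'$ if $i\ne j$, and mutates to it if $i=j$.
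\end{Lem}

\begin{proof}
In both words attach $(u_1,v_1)$ to the letter $i$ and $(u_2,v_2)$ to $\bar j$. Let $\theta$ fix all basis vectors except
\[
\theta u_1=u_1+h_j(\alpha_i)u_2,\qquad\theta v_2=v_2+h'_i(\alpha_j)v_1.
\]
It is an isometry by \eqref{hh}, and the dual data give the same map. Consider the block $M_{\nu'}\to M_{\mu'}$ of the two products. Summing over $a,c\geq0$ with $\mu'=\nu'+a\alpha_i-c\alpha_j$, we have
\[
L_iL_{\bar j}=\sum E_i^{(a)}F_j^{(c)}X^{w(a,c)},\qquad
L_{\bar j}L_i=\sum F_j^{(c)}E_i^{(a)}X^{\theta w(a,c)},
\]
where
\[
w(a,c)=au_1+h'_i(\mu')v_1+h_j(\mu'-a\alpha_i)u_2+cv_2.
\]
For $i\ne j$ the operators $E_i$ and $F_j$ commute, which proves the claim.

For $i=j$ put $f=u_1-u_2+v_2$. Then $w(a+1,c+1)=w(a,c)+f$ and $\la f,w(a,c)\ra=d_in$, where $n=-H_i(\mu'+\nu')/2$ is an integer with $|n|\le k_i$. On this block, Lusztig's commutation formulas \cite[23.1.3]{Lu2} read
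\[
E_i^{(a)}F_i^{(c)}=\sum_t\qbin{-n}{t}_{q_i}F_i^{(c-t)}E_i^{(a-t)},\qquad
F_i^{(c)}E_i^{(a)}=\sum_t\qbin{n}{t}_{q_i}E_i^{(a-t)}F_i^{(c-t)}.
\]
For $n\le0$ the first formula gives $L_iL_{\bar i}=\sum F_i^{(c)}E_i^{(a)}B_f^{-n}(w(a,c))$. For $n\ge0$ the second gives $\theta^{-1}(L_{\bar i}L_i)=\sum E_i^{(a)}F_i^{(c)}B_f^{n}(w(a,c))$. This is Definition \ref{mut}, and it persists after multiplying by the other letters, whose exponents are orthogonal to $f$. For the dual data, $f$ becomes $f/d_i$.
\end{proof}

For a linear function $\delta$ on $\Lambda$, the \emph{face} $P^\delta$ is the sum of the terms of $P$ on which $\delta$ is maximal. Faces of pairs are taken componentwise. A face of a face is a face.

\begin{Lem}\label{face}
Let $P$ mutate to $P'$ along $f$, and let $\tau$ be the isometry $\tau w=w+n_wf$.
\begin{itemize}
\item[(1)] If $\delta(f)=0$, then $P^\delta$ mutates to $P'^\delta$ along $f$.
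\item[(2)] If $\delta(f)<0$, then $P^\delta=P'^\delta$.
\item[(3)] If $\delta(f)>0$, then $\tau(P^\delta)=P'^{\,\delta\circ\tau^{-1}}$.
\end{itemize}
The dual data give the same map $\tau$.
\end{Lem}

\begin{proof}
Decompose the polynomials along the lines parallel to $f$. On each line $n_w$ has a constant value $n$, and $B_f^r(w)$ has lowest term $X^w$ and highest term $X^{w+rf}$. Hence $P$, $P'$ and $\sum c_wX^w$ meet the same lines and have the same lowest term on each of them. This gives (1) and (2). The highest terms of $P$ and $P'$ on a line have the same coefficient, and their exponents differ by $(n^+-n^-)f=nf$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
Let $\cC$ be the class of non-zero pairs whose two members have the same Newton polytope and all of whose faces are straight. It is stable under isometries and under passing to faces.

\emph{Step 1: if $\bP$ mutates to $\bP'\in\cC$, then $\bP\in\cC$.} By Lemma \ref{face}, the maximum of $\delta$ on the support of $P$ is the maximum of $\delta$ or of $\delta\circ\tau^{-1}$ on that of $P'$, according to the sign of $\delta(f)$. The same rule holds for $P^\vee$, so the two Newton polytopes agree.

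If $\delta(f)\ne0$, then $\bP^\delta$ is an isometric image of a face of $\bP'$, and so it is straight. If $\delta(f)=0$, then $\bP^\delta$ mutates to $\bP'^\delta$, and there are two cases. When $f$ is parallel to the affine hull of $\bP^\delta$, this hull contains the support of $\bP'^\delta$, and we put the mutation in front of the chain for $\bP'^\delta$. Otherwise choose $\delta'$ constant on the hull with $\delta'(f)<0$. Then $\bP^\delta=(\bP'^\delta)^{\delta'}$ by Lemma \ref{face}(2), which is straight.

\emph{Step 2: for $\mu=\nu=\lambda$, the pair lies in $\cC$ for every word.} If all lower letters precede all upper letters, only the terms $n=0$ of \eqref{L} contribute. Both minors are then the same monomial. Any word is brought to this form by the moves of Lemma \ref{swap}, so Step 1 applies.

\emph{Step 3: general weights.} Suppose that for given $\mu,\nu$ the pair is zero or lies in $\cC$ for every word, and let $n=H_i(\nu)>0$. Append the letter $\bar i$, with vectors $(u,v)$, to a word $\bw$. We have $F_i^{(n)}m_\nu=m_{s_i\nu}$, and higher divided powers kill $m_\nu$. So the $v$-coordinate is at most $n$ on the support of $z_{\mu,\nu}(\bw\bar i)$, and the part where it equals $n$ is
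\[
z_{\mu,s_i\nu}(\bw)\,X^{w_*},\qquad w_*=h_i(s_i\nu)u+nv.
\]
The same holds for the dual minor, with the same $w_*$. Since the Newton polytopes agree, these two parts either both vanish or form a face, which lies in $\cC$.

The vector $w_*$ is orthogonal to the space of $\bw$, so translation by $-w_*$ takes the chains for this face and its faces to chains in that space. This proves the claim for $(\mu,s_i\nu)$. Likewise, for $H_i(\mu)>0$, prefixing the letter $i$ and taking the top $u$-coordinate proves it for $(s_i\mu,\nu)$. Every element of $W\lambda$ is reached from $\lambda$ by such reflections.
\end{proof}

\begin{Rem}\label{coef}
Every member of the chains just constructed is obtained from a face of a minor by isometries and translations. In the twisted case with $M=\Lambda^k\C^N$, its coefficients are therefore non-negative integers.
\end{Rem}

\section{Positivity and the modular double}\label{sec:pos}

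A realization of a polynomial is a linear map $w\mapsto\hat w$ from the span of its support to the real affine-linear combinations of the $x_j,p_j$ on $L^2(\R^n)$, such that $[\hat w,\hat w']=\frac{\ii}{2\pi}\la w,w'\ra$. At the parameter $b$ we put $q^r=e^{\pi\ii rb^2}$ and $X^w=e^{2\pi b\hat w}$. A polynomial acts as an operator sum on its natural domain, the intersection of the domains $D(X^w)$ over its support.

We use Faddeev's quantum dilogarithm
\begin{equation}\label{phi}
\varphi_b(z)=\exp\int_{\R+\ii0}\frac{e^{-2\ii zt}}{4\sinh(bt)\sinh(t/b)}\frac{dt}{t},\qquad|\operatorname{Im}z|<\frac Q2,\quad Q=b+b^{-1},
\end{equation}
and the following facts \cite[Appendix]{FKV}. The function $\varphi_b=\varphi_{1/b}$ is meromorphic on $\C$. Its zeros are the points $-\ii(Q/2+mb+nb^{-1})$ with integers $m,n\ge0$, and its poles are their negatives. It tends to $1$ as $\operatorname{Re}z\to-\infty$, uniformly in horizontal strips. Finally, $\overline{\varphi_b(z)}=\varphi_b(\bar z)^{-1}$ and
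\begin{align}
\varphi_b(z-\ii\beta/2)&=(1+e^{2\pi\beta z})\,\varphi_b(z+\ii\beta/2),\qquad\beta=b^{\pm1},\label{shift}\\
\varphi_b(z)\varphi_b(-z)&=e^{\pi\ii z^2+\pi\ii(b^2+b^{-2})/12}.\label{inv}
\end{align}

The case $n=1$ of the next lemma is known \cite{Sch,Wo,DSSV}.

\begin{Lem}\label{rankone}
Let $n\ge1$, $X^f=e^{2\pi bx}$, $X^w=e^{2\pi nbp}$ and $\varphi=\varphi_b(x)$, and form $B_f^n(w)$ with $q_i=q$.
\begin{itemize}
\item[(1)] For $t_0\le t\le t_1$, we have $D(X^{w+t_0f})\cap D(X^{w+t_1f})\subset D(X^{w+tf})$.
\item[(2)] If $(2n-1)b^2<1$, then $\varphi^*X^w\varphi=B_f^n(w)$, with equality of domains.
\item[(3)] If $(2n-1)b^2>1$, then $B_f^n(w)$ is not essentially self-adjoint.
\item[(4)] For $\beta=b^{\pm1}$, the operator $\varphi^*e^{2\pi\beta p}\varphi$ is the form sum of $e^{2\pi\beta p}$ and $e^{2\pi\beta(p+x)}$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $H^2_s$ be the space of analytic functions on $-s<\operatorname{Im}z<0$ with uniformly bounded $L^2$ norms on horizontal lines. By the Paley-Wiener theorem it is the domain of $e^{2\pi sp}$, which acts by $\psi(x)\mapsto\psi(x-\ii s)$. Since $p+rx=e^{-\pi\ii rx^2}pe^{\pi\ii rx^2}$, the domain of $e^{2\pi s(p+rx)}$ consists of the $\psi$ with $e^{\pi\ii rz^2}\psi\in H^2_s$. The weight $|e^{\pi\ii r(x-\ii y)^2}|^2=e^{4\pi rxy}$ is convex in $r$, which proves (1).

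By \eqref{inv} and the behaviour at $-\infty$, on the closed strip we have
\[
|\varphi_b(z)|\le C(1+|e^{\pi\ii z^2}|).
\]
If $s<Q/2$ there are no zeros in the strip, and a lower bound of the same form holds. In that case
\begin{equation}\label{dom}
\varphi\psi\in D(e^{2\pi sp})\iff\psi\in D(e^{2\pi sp})\cap D(e^{2\pi s(p+x)}).
\end{equation}
The implication from right to left holds for every $s>0$.

Take $s=nb$. The right side of \eqref{dom} is the natural domain of $B_f^n(w)$. For $\psi$ in it, \eqref{shift} and the $q$-binomial theorem give
\[
(\varphi^*X^w\varphi\,\psi)(x)=\prod_{j=1}^n(1+q^{1-2j}e^{2\pi bx})\,\psi(x-\ii s)
=\sum_t\qbin{n}{t}_qq^{-tn}e^{2\pi tbx}\psi(x-\ii s).
\]
The last expression is $B_f^n(w)\psi$. As $nb<Q/2$ is equivalent to $(2n-1)b^2<1$, this proves (2).

If $nb>Q/2$, then $\varphi\psi$ vanishes at the interior point $-\ii Q/2$ for every such $\psi$. Evaluation there is a non-zero functional on $H^2_s$, continuous for the graph norm of $X^w$. So the closure of $B_f^n(w)$ is a proper restriction of the self-adjoint operator $\varphi^*X^w\varphi$, which proves (3).

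For (4), apply \eqref{dom} with $s=\beta/2<Q/2$. Since $|\varphi_b(x-\ii\beta/2)|^2=1+e^{2\pi\beta x}$, we obtain
\[
\|e^{\pi\beta p}\varphi\psi\|^2=\|e^{\pi\beta p}\psi\|^2+\|e^{\pi\beta(p+x)}\psi\|^2.\qedhere
\]
\end{proof}

\begin{Lem}\label{unitary}
Let $P$ mutate to $P'$ along $f$ with type $i$, and suppose that $(2k_i-1)d_ib^2<1$. In any realization that includes $f$, the unitary $\varphi_f=\varphi_{b\sqrt{d_i}}(\hat f/\sqrt{d_i})$ satisfies $\varphi_f^*P\varphi_f=P'$, with equality of natural domains.
\end{Lem}

\begin{proof}
Consider a term $c_wX^w$ of Definition \ref{mut}. If $n_w=0$, then $X^w$ commutes with $\varphi_f$. If $n_w>0$, the Stone-von Neumann theorem identifies $\hat f/\sqrt{d_i}$ and $\hat w/(n_w\sqrt{d_i})$ with a multiple of the pair $(x,p)$. Lemma \ref{rankone}(2), with $b\sqrt{d_i}$ in place of $b$, gives $\varphi_f^*X^w\varphi_f=B_f^{n_w}(w)$. If $n_w<0$, we use the complex conjugate of that identity, which sends $p$ to $-p$ and $\varphi$ to $\varphi^*$. It gives $\varphi_f^*B_f^{-n_w}(w)\varphi_f=X^w$.

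Now add these identities, intersecting the domains. Collecting equal monomials does not change the domains. Indeed, on a line parallel to $f$ with $n_w\ne0$, only the two extreme terms matter by Lemma \ref{rankone}(1), and these do not cancel.
\end{proof}

\begin{Lem}\label{core}
For finitely many monomials $X^w$, the space $\cW$ is dense in $\bigcap D(X^w)$ with respect to the sum of the graph norms.
\end{Lem}

\begin{proof}
The space $\cW$ is dense, lies in $D(X^w)$ and is invariant under $(X^w)^{\ii t}$. Hence it is a core for each single $X^w$. The operator $R_\epsilon=e^{-\epsilon x^2}e^{-\epsilon p^2}$ preserves $\cW$. If $\hat w=\xi\cdot x+\eta\cdot p+\mathrm{const}$, then on $\cW$
\[
X^wR_\epsilon=e^{-\epsilon(x-\ii b\eta)^2}e^{-\epsilon(p+\ii b\xi)^2}X^w,
\]
and this extends to $D(X^w)$ by closure. The two Gaussian factors on the right are uniformly bounded and tend strongly to $1$. So $R_\epsilon\psi\to\psi$ in all the graph norms, for every $\psi$ in the intersection.

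Moreover $X^wR_\epsilon$ is bounded, being a constant multiple of
\[
e^{2\pi b\xi\cdot x-\epsilon(x-\ii b\eta)^2}\,e^{2\pi b\eta\cdot p-\epsilon p^2}.
\]
If $\psi_n\in\cW$ tends to $\psi$ in $L^2$, then $R_\epsilon\psi_n\to R_\epsilon\psi$ in all the graph norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The argument applies to any choice satisfying \eqref{hh}. By Theorem \ref{straight}, mutations along vectors $f_1,\dots,f_r$ take $(z_{\mu,\nu},z^\vee_{\mu,\nu})$ to $(X^w,X^w)$. These vectors and $w$ lie in the span of the support, so they act in the given realization. They do not depend on $b$. Define
\[
\Phi_b=\varphi_{f_1}\cdots\varphi_{f_r},\qquad A=\Phi_bX^w\Phi_b^*.
\]
In the range of (2), Lemma \ref{unitary} shows that $A=z_{\mu,\nu}$ on the natural domain. By Lemma \ref{core}, $\cW$ is a core. This proves (2).

In particular, for $\psi,\chi\in\cW$ and all small $b$,
\begin{equation}\label{weak}
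(X^w\chi,\Phi_b^*\psi)=(\chi,\Phi_b^*z_{\mu,\nu}\psi).
\end{equation}
We claim that both sides are real analytic in $b>0$. The vectors $X^w\chi$ and $z_{\mu,\nu}\psi$ are entire functions of $b$. For $x\le0$, move the contour in \eqref{phi} to $\R+\ii\epsilon$. This shows that $\log\varphi_b(x)$ is holomorphic in $b$ near any positive value, and bounded uniformly in $x$. The range $x\ge0$ is covered by \eqref{inv}. So $b\mapsto\varphi_b^{\pm1}$ is analytic with values in $L^\infty(\R)$, and the claim follows.

Therefore \eqref{weak} holds for all $b>0$. Since $\cW$ is a core for $X^w$, we get $\Phi_b^*\psi\in D(X^w)$ and $A\psi=z_{\mu,\nu}\psi$.

Apply the same conclusion to the dual chain, at the parameter $b^{-1}$. Replacing $(b,d_i,f)$ by $(b^{-1},d_i^{-1},f/d_i)$ leaves $\varphi_f$ unchanged. Hence $\Phi_be^{2\pi b^{-1}\hat w}\Phi_b^*=A^{1/b^2}$ acts on $\cW$ as the dual minor. This proves (1).

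For (3), take the word $\bar ii$ and a weight $\nu\in W\lambda$ with $H_i(\nu)=-k_i$. Then $F_i^{(t)}E_i^{(t)}m_\nu=\qbin{k_i}{t}_{q_i}m_\nu$. In the notation of Lemma \ref{swap}, this gives $z_{\nu,\nu}=B_{\theta f}^{k_i}(\theta w(0,0))$ with $\la f,w(0,0)\ra=d_ik_i$. Now apply Lemma \ref{rankone}(3) with $b\sqrt{d_i}$ in place of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By the proof of Proposition \ref{GL}, $z_{I,J}$ is a non-zero minor for the twisted choice and the word $\bw=\bar j_1\cdots\bar j_\ell\,i_1\cdots i_\ell$. Its support lies in the span of the Gauss-Lusztig exponents, so a realization of the variables is a realization of $z_{I,J}$. By Cauchy-Binet, $\Delta(z_{I,J})$ is the corresponding minor of the word $\bw\bw$. Since $k_i\le1$ and $d_i=1$, Theorem \ref{C}(2) gives part (1) in both cases, and Theorem \ref{C}(3) gives the failure for $b>1$.

For part (2), let $\widetilde P$ denote the form sum of the operators $e^{2\pi b^{-1}\hat w}$ over the terms of $P$, counted with multiplicity. By Remark \ref{coef} it is defined for every member of the chain. In each mutation we have $|n_w|\le1$. On each line parallel to $f$, the polynomial $\sum c_wX^w$ coincides with $P$ or with $P'$, so the $c_w$ are non-negative integers.

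Lemma \ref{rankone}(4) with $\beta=b^{-1}$, together with its complex conjugate, now gives $\varphi_f^*\widetilde P\varphi_f=\widetilde{P'}$ term by term. Along the whole chain we obtain
\[
\widetilde{z_{I,J}}=\Phi_b\,e^{2\pi b^{-1}\hat w}\,\Phi_b^*=z_{I,J}^{1/b^2}.\qedhere
\]
\end{proof}

\begin{Rem}\label{gap}
For $N\ge5$, the upper unipotent factor of $Z$ contains both $a_{3,1}a_{4,4}$ and $a_{3,2}a_{4,3}$ in its entry $(3,5)$. These two terms commute by \eqref{half}. So even for the entries, Theorem \ref{B} does not follow from the known result on sums of pairwise $q^2$-commuting operators.
\end{Rem}

The conjecture of \cite[Section 8]{Ip} on the decomposition of the regular representation is not addressed here. We also leave open whether parts (2) and (3) of Theorem \ref{A} can be combined.

\begin{Que}
For an arbitrary pair of reduced words, can the Gauss-Lusztig variables be embedded into $\lceil N^2/2\rceil$ $q$-tori as square-free monomials?
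\end{Que}

\end{document}
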